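\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{itemsep=3pt,topsep=5pt}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cav}{\operatorname{cav}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\at}{\mathrm{at}}
\newcommand{\dd}{\,\mathrm{d}}
\title{Which Information Protects an Audience from Persuasion?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine which improvements in receivers' own information are sure to benefit them when a persuader can redesign its public experiment. The state space is any finite set, and the technologies include private signals, costly verification, sequential sampling, and rational inattention. Suppose that the receivers' free information sometimes leaves every state possible. An improvement then benefits every audience if and only if it reveals the state at no cost with some probability and otherwise leaves the technology unchanged. With three or more states, that probability must be the same in every state. This condition also replaces Blackwell's order in the classical game with one privately informed receiver. Behind it is an anything-goes result. After a change in costs or a noisy change in private signals, public disclosure can move from almost everything to almost nothing, and in the leading cases between essentially any two experiments. We also characterize the changes that never benefit the sender.
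\end{abstract}

\section{Introduction}\label{sec:intro}
A common remedy for one-sided information is to give the audience sources of its own. Regulators subsidize product tests, platforms attach fact checks to claims, and voters gain access to independent media. If the interested party's disclosure stayed fixed, any such improvement would help. But that party chooses its disclosure with the audience's sources in mind. Which improvements remain beneficial after it responds?

It is known that some do not. \citet{Kol2018} shows that a receiver can lose from a more precise private signal. \citet{LS2026} find a range of parameters in which cheaper verification harms every threshold type, and they ask how far their mechanisms extend to other technologies and cost distributions. These results concern particular families of signals or costs. They leave open whether harm is exceptional, and whether any kind of outside information is safe to provide without knowing the audience's preferences.

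We answer both questions. A sender commits to a public experiment about one of $n$ states and maximizes the share of receivers who accept. Receivers differ in their payoffs. After the public news, each uses a technology that supplies a free private signal and may offer further information at a cost. Call a change of technology \emph{safe} if it does not lower the receivers' average welfare for any prior and any distribution of payoffs. We assume that the initial free signal sometimes rules out no state.

Our main result, Proposition~\ref{prop:safe}, is that a change is safe if and only if it adds \emph{conclusive evidence}: with some probability the receiver learns the state for free, and otherwise she is left with the old technology. With two states this probability may depend on the state, and with three or more it may not. A safe change benefits every type of receiver. No reduction in the price of information is safe unless it makes some information free, and no additional noisy signal is safe, however accurate it is. Proposition~\ref{prop:single} gives the same characterization for a single receiver in all finite persuasion games.

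The reason is that the sender's response is subject to almost no restrictions. Proposition~\ref{prop:anything} shows that, unless two technologies differ only through conclusive evidence, some audience makes the sender disclose almost everything under the first and almost nothing under the second. Nearly all receivers then lose, and their average loss rises by an arbitrarily large factor. For noisy changes in private signals, proportional changes in costs, and arbitrary changes in fixed prices, the two experiments can be prescribed freely.

We also consider the sender's side. It is weakly worse off against every audience exactly when the new technology is the old one preceded by an independent free signal. If it must pay for public information, even conclusive evidence ceases to be safe for the receivers. Finally, harm does not require an irregular audience. In the two-state verification model, every first-order reduction in costs, under a mild condition at zero, can backfire with a linear density of decision thresholds.

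Section~\ref{sec:model} sets up the model. Section~\ref{sec:response} describes the possible disclosure responses, and Section~\ref{sec:safe} characterizes safe changes. Section~\ref{sec:linear} treats linear threshold densities, and Section~\ref{sec:discussion} comments on the assumptions. All proofs are collected in the appendix.

\subsection{Related literature}
We use the persuasion model of \citet{KG2011}, and at one point the information cost of \citet{GK2014}. Our starting point is \citet{LS2026}, who study two states, perfect verification, and uniformly distributed costs. They observe that the effects of verification on acceptance cancel when thresholds are uniform. We use such a population as a neutral background and perturb it. The tool for doing so, that acceptance is the derivative of a receiver's value with respect to her threshold, comes from \citet{KMZL2017}.

\citet{MM2023} study one receiver with known preferences and flexible information acquisition. In their model cheaper acquisition weakly hurts the sender and, with two states and two actions, weakly benefits the receiver. Our results show that both conclusions fail for heterogeneous audiences, including under entropy costs. \citet{GM2026} consider receivers with common preferences and different verification costs, and show that cheaper verification can harm them when the cost distribution is fat-tailed. With heterogeneous thresholds we need no condition on the tail.

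\citet{CS2026} characterize the shifts of the sender's interim payoff that lead it to disclose more, and prove impossibility results for shifts of the prior and for payoffs that depend on more than one moment. They take the interim payoffs as given. Here the two payoffs are generated by one population facing two technologies, and the difficulty is to find out which pairs can arise in this way. The conclusion resembles that of \citet{Son1973}, \citet{Man1974}, and \citet{Deb1974} for aggregate demand, although the arguments are unrelated.

Comparisons of information structures in games, in the tradition of \citet{Bla1953}, include \citet{Gos2000}, \citet{Pes2008}, and \citet{LRS2010}. \citet{Whi2020} shows that public information released before a signaling game benefits the receiver when there are two states and messages do not enter her payoff, and that this can fail with three states. Our sufficiency argument for two states rests on the same geometry. The main work here is in proving necessity. It uses the standard representation of independent signals by convolutions of log-likelihood ratios \citep{Tor1991,MPST2021}.

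\section{Model and information technologies}\label{sec:model}
There are $n\geq2$ states, and $\Delta$ is the set of beliefs. The prior $\pi$ is always interior. The sender commits to a public experiment, represented by a law $\Pi$ on $\Delta$ with mean $\pi$. These laws form a compact convex set in the weak topology. We write $\delta_\pi$ for pooling and $\Pi^*$ for full disclosure. Experiments are free unless stated otherwise.

For vectors, $x\circ x'$ is the coordinatewise product and $|x|=\sum_\theta x_\theta$. A function $g$ on $\Delta$ is extended to $\R^n_+$ by $g(x)=|x|\,g(x/|x|)$ and $g(0)=0$.

\subsection{Technologies}
A receiver of type $u\in\R^n$ obtains $u_\theta$ if she accepts in state $\theta$ and zero if she rejects. After seeing the public posterior $\mu$, she chooses a plan for gathering information and acting on it. Her signals are independent of the public one conditional on the state. A plan is summarized by its acceptance probabilities $q\in[0,1]^n$ and its expected cost $c\geq0$.

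A \emph{technology} specifies the available pairs $(q,c)$. This menu may depend on $\mu$ and on a private draw, such as an inspection cost, that is independent of $u$ and the state. It always allows her to accept or reject outright at no cost, and we assume that an optimal plan exists. Her value and her loss relative to free full information are
\begin{equation}\label{eq:value}
U(u,\mu)=\E\max_{(q,c)}\{q\cdot(u\circ\mu)-c\},\qquad
\ell(u,\mu)=\sum_\theta\mu_\theta u_\theta^+-U(u,\mu).
\end{equation}
The loss counts both mistakes and expenditure. Both functions are Lipschitz in $u$. Every technology is required to satisfy two conditions.
\begin{enumerate}[label=(A\arabic*)]
\item $U(u,\cdot)$ is continuous and convex on $\Delta$.
\item There is a signal $\sigma$, the \emph{free signal}, such that for all $u$ and $\mu$,
\[
\lim_{k\downarrow0}U(ku,\mu)/k=U^0(u,\mu):=\E[(u\cdot\mu')^+],
\]
where $\mu'$ is the posterior obtained from $\mu$ by observing $\sigma$.
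\end{enumerate}
Convexity says that public information does not harm the receiver. Condition (A2) says that when her stakes are negligible, only free information matters. We write $\ell^0$ for the loss associated with $U^0$. The conditions hold for exogenous private signals, perfect verification with any cost distribution, finite menus of priced tests, sequential sampling with a positive cost per draw, and costs proportional to mutual information.

A technology is \emph{inconclusive} if, with positive probability, its free signal rules out no state. A technology with no free information is inconclusive. With two states, so is every technology except free full information. A technology has \emph{fixed prices} if its menus do not depend on $\mu$.

\subsection{Audiences}
Write $u=v-t\one$, where $v$ is a vector of valuations and $t$ is a threshold. An \emph{audience} is a compactly supported distribution $F$ of $(v,t)$ under which $t$ is atomless conditional on $v$. It is \emph{elementary} if it consists of finitely many groups, each with a fixed $v$ and a uniform $t$. The audiences of \citet{LS2026} have $n=2$ and a single $v$.

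The function $t\mapsto U(v-t\one,\mu)$ is convex, and minus the acceptance probability is a subgradient. The share of receivers who accept is therefore
\begin{equation}\label{eq:s}
s(\mu)=-\int\partial_tU(v-t\one,\mu)\dd F(v,t),
\end{equation}
however ties are broken. It is continuous in $\mu$ by the convergence of subgradients at points of differentiability. The sender maximizes $\int s\dd\Pi$. Subscripts $A$ and $B$ refer to the technologies before and after a change, and an experiment is $A$-optimal if it maximizes $\int s_A\dd\Pi$.

\subsection{Conclusive evidence}
Let $w\in[0,1]^n$. Suppose that in state $\theta$ the receiver learns the state for free with probability $1-w_\theta$. Otherwise she updates to the belief proportional to $w\circ\mu$ and uses technology $A$. We say that $B$ \emph{adds conclusive evidence} to $A$ if it gives the same losses as such an arrangement:
\begin{equation}\label{eq:evidence}
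\ell_B(u,\mu)=\ell_A(u,w\circ\mu)\qquad\text{for all }u,\mu.
\end{equation}
The evidence is \emph{symmetric} if $w$ is constant across states.

Suppose \eqref{eq:evidence} holds for some $w\in(0,\infty)^n$, and put $\pi^w=w\circ\pi/|w\circ\pi|$. By \eqref{eq:value} and \eqref{eq:s},
\begin{equation}\label{eq:transfer}
s_B(\mu)-s_A(w\circ\mu)\quad\text{is linear in }\mu.
\end{equation}
A public signal is thus $B$-optimal at $\pi$ exactly when it is $A$-optimal at $\pi^w$. Each type's expected loss in the first problem is $|w\circ\pi|$ times her expected loss in the second.

\section{The response of public disclosure}\label{sec:response}
Call a pair of experiments $(P,Q)$ \emph{attainable} if, for any neighborhoods of $P$ and $Q$, there is an elementary audience for which all $A$-optimal experiments lie in the first neighborhood and all $B$-optimal experiments lie in the second. The audience and the prior are the same under both technologies. We say that \emph{disclosure can collapse} at $\pi$ if $(\Pi^*,\delta_\pi)$ is attainable.

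\begin{proposition}\label{prop:anything}
Let $A$ and $B$ be inconclusive technologies.
\begin{enumerate}[label=(\roman*)]
\item There is a vector $w\in(0,\infty)^n$, depending only on the two free signals, such that disclosure can collapse at every prior $\pi$ at which the functions $\ell_B(\cdot,\pi)$ and $\ell_A(\cdot,w\circ\pi)$ differ. If the free signals coincide, one can take $w=\one$.
\item At every prior, every pair of experiments with at most $n$ posteriors each is attainable in any of the following cases:
\begin{enumerate}[label=(\alph*)]
\item no $w\in(0,\infty)^n$ satisfies $\ell^0_B(u,\mu)=\ell^0_A(u,w\circ\mu)$ for all $u,\mu$;
\item $B$ multiplies all costs in $A$ by a positive constant other than one, and $\ell_A(ku,\mu)/k\to0$ as $k\to\infty$ for all $u,\mu$;
\item $A$ and $B$ have fixed prices and the same free signal, and $U_A\neq U_B$.
\end{enumerate}
\item If disclosure can collapse at $\pi$, then for every $\varepsilon>0$ there is an elementary audience such that, whichever optimal experiments are chosen, a share of at least $1-\varepsilon$ is strictly worse off under $B$, and average loss under $A$ is less than $\varepsilon$ times average loss under $B$.
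\end{enumerate}
\end{proposition}

The sender always has an optimal experiment with at most $n$ posteriors, so the bound in part (ii) is natural. Case (a) covers, for example, any change in the precision of a Gaussian signal. Case (b) covers a change in the unit cost of attention or in the upper bound of uniform verification costs. Case (c) covers any change in a distribution of positive verification costs. None of these conclusions is affected by assuming that $B$ improves on $A$.

To see what drives the result, note from \eqref{eq:s} that a group with uniform thresholds contributes the difference between the values of its two extreme members. By choosing groups, we can make the sender's payoff a positive multiple of any signed combination of the functions $U(u,\cdot)$, up to a linear term. The same coefficients apply under both technologies. A pair of experiments therefore fails to be attainable only if an exact linear identity links $U_A$ and $U_B$.

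At small stakes this identity becomes a convolution equation between the two free signals. It involves signed measures, but their negative parts are confined to the posteriors of the two experiments. We show that, when these posteriors are in general position, the equation forces one distribution of log-likelihood ratios to be a scaled translate of the other. Conclusive evidence produces just such a translation.

\section{Safe changes in technology}\label{sec:safe}
\subsection{The receivers' order}
Because optimal experiments need not be unique, safety has a weak and a strong version. They turn out to coincide.

\begin{proposition}\label{prop:safe}
Let $A$ be inconclusive and let $B$ be any technology. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item For every prior and every elementary audience, average loss under $B$ at some $B$-optimal experiment is no greater than average loss under $A$ at some $A$-optimal experiment.
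\item For every prior, every audience, and every $A$-optimal experiment, there is a $B$-optimal experiment that leaves every type weakly better off.
\item $B$ adds conclusive evidence to $A$, and the evidence is symmetric if $n\geq3$.
\end{enumerate}
\end{proposition}

Symmetric evidence scales down the sender's influence without changing its ranking of experiments. It therefore has no effect on disclosure. Asymmetric evidence acts as a change of prior, because the absence of evidence is informative. With two states the sender may then disclose less, but what it withdraws is no more than what the evidence supplies. With three or more states, the change of prior can make it abandon an experiment that answers exactly the question most receivers care about.

The characterization carries over to the classical model. A \emph{finite persuasion game} has an interior prior, one receiver with finitely many actions, and arbitrary payoffs for both players. The receiver observes a conditionally independent private signal and breaks ties in the sender's favor.

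\begin{proposition}\label{prop:single}
Let $\sigma_A$ be a signal that with positive probability rules out no state, and let $\sigma_B$ be any signal. The receiver is weakly better off with $\sigma_B$ in every finite persuasion game, for some choice of optimal experiments, if and only if $\sigma_B$ is Blackwell equivalent to the following signal: in state $\theta$, reveal the state with probability $1-w_\theta$ and otherwise report $\sigma_A$. Here $w\in[0,1]^n$, and $w$ is constant if $n\geq3$.
\end{proposition}

Necessity uses only games in which the sender's payoff is independent of the state. Thus little of Blackwell's order survives the presence of a persuader.

\subsection{The sender's order and costly public information}
\begin{proposition}\label{prop:sender}
Let $A$ be inconclusive and let $B$ be any technology. The sender's value is weakly lower under $B$ for every prior and audience if and only if there is a signal $\tau$ such that $U_B(u,\mu)=\E[U_A(u,\mu')]$ for all $u,\mu$, where $\mu'$ is the posterior obtained from $\mu$ by observing $\tau$. In particular, if the free signals coincide and $U_A\neq U_B$, the sender strictly gains for some prior and audience.
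\end{proposition}

The sender is sure not to gain only when it could have supplied the new information itself. Purchased information is different, because different types buy different amounts of it. A gain to the sender from cheaper verification therefore does not require that public information be costly. Such a cost does, however, remove the remaining guarantee for receivers.

\begin{proposition}\label{prop:costly}
Let $A$ and $B$ be inconclusive, with $U_A\neq U_B$, and suppose the sender pays $\kappa\int\|\mu-\pi\|^2\dd\Pi$. There are a prior, an audience, and $\kappa>0$ for which average loss is strictly higher under $B$, whichever optimal experiments are chosen.
\end{proposition}

\section{Cheaper verification with a linear threshold density}\label{sec:linear}
The audiences used so far come from a separation argument, and their members may have very different stakes. We now show that neither feature is needed in the verification model of \citet{LS2026}, even when the cost distribution is arbitrary.

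Let $n=2$, let $\mu$ denote the probability of the good state, and let type $t\in[0,1]$ have payoffs $(-t,1-t)$. She can learn the state at a private cost with distribution function $G$. The value of doing so never exceeds $1/4$. We allow $G\equiv0$, which means that verification is unavailable.

\begin{proposition}\label{prop:linear}
Suppose $G_B\geq G_A$, with strict inequality at some $c<1/4$. Suppose also that $G_T(c)/c$ has a finite limit $g_T$ as $c\downarrow0$ for $T=A,B$, and that $g_B>0$. For every prior and every $\varepsilon>0$, there are $b<1$ and $\gamma>0$ such that the following holds when the threshold density is proportional to $1+\gamma t$ on $[0,b]$. Whichever optimal experiments are chosen, a share of at least $1-\varepsilon$ is strictly worse off under $B$, and average loss under $A$ is less than $\varepsilon$ times average loss under $B$.
\end{proposition}

This density is log-concave and close to uniform. Its upward slope makes the sender want to inform the audience. Its endpoint makes the sender want to limit the value obtained by the most skeptical type, which discourages disclosure. Cheaper verification weakens the first motive, since receivers learn more by themselves, and it does not weaken the second. A slope that just sustains almost full disclosure under $A$ therefore fails to sustain it under $B$. In particular, every reduction in uniform costs backfires for some such audience, at every prior and with free public information.

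\section{Discussion}\label{sec:discussion}
An authority that does not know the audience's preferences can guarantee an improvement in only one way. It must make conclusive findings available for free, with a probability that does not depend on the public news. Subsidies for checking and imperfect fact checks may well help, but the case for them has to rest on information about the audience. Proposition~\ref{prop:linear} shows that log-concavity of the threshold density is not enough information.

These are statements about guarantees, and they do not say how often harm occurs. In our constructions most receivers belong to a group whose acceptance rate the sender cannot influence on average, so its choice is determined by the remainder. The resulting incentives are strict, but they can be small.

Two cases are left open. With three or more states, we do not classify safe changes when the initial free signal always rules out some state. We also exclude sharing among receivers, under which one receiver's technology depends on the choices of the others.

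\appendix
\section{Preliminaries}\label{app:prelim}
We use two facts without further comment. If payoff functions converge uniformly to a continuous function, limits of optimal experiments are optimal for the limit. Also, an identity between integrals of value functions that holds for all $u$ implies the same identity for $U^0$, by (A2) and dominated convergence. We call this \emph{passing to small stakes}.

\subsection{Constructing audiences}
For nonconstant $v$, the \emph{neutral group} has $t$ uniform on $[\min_\theta v_\theta,\max_\theta v_\theta]$. By \eqref{eq:s}, its acceptance rate is $(v\cdot\mu-\min v)/(\max v-\min v)$ under every technology. Mixing it into an audience does not change the optimal experiments. Let $L_T(\mu)$ be its average loss under technology $T$. By making its share close to one, we make the audience's average loss uniformly close to $L_T$.

Losses are nonnegative, concave in $\mu$, and zero at the vertices of $\Delta$. If $T$ is inconclusive, then
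\begin{equation}\label{eq:positive}
\ell_T(u,\mu)>0\quad\text{whenever $u$ takes both signs on the support of $\mu$.}
\end{equation}
Indeed, $\ell_T(ku,\mu)$ is nondecreasing in $k$, and $\ell_T(ku,\mu)/k\to\ell^0_T(u,\mu)>0$ as $k\downarrow0$.

\begin{lemma}\label{lem:audience}
For any types $u^1,\dots,u^m$ and real numbers $a_1,\dots,a_m$, there is an elementary audience such that, for every technology $T$, the function $s_T$ equals a positive multiple of $\sum_ia_iU_T(u^i,\cdot)$ plus a linear function. Neither the multiple nor the linear function depends on $T$.
\end{lemma}
\begin{proof}
Take $R>\max_{i,\theta}|u^i_\theta|$. Then $U(u^i-R\one,\mu)=0$ and $U(u^i+R\one,\mu)=u^i\cdot\mu+R$. A group with $v=u^i$ has acceptance rate $U(u^i,\mu)/R$ if $t$ is uniform on $[0,R]$, and $[u^i\cdot\mu+R-U(u^i,\mu)]/R$ if $t$ is uniform on $[-R,0]$. Use the first if $a_i>0$ and the second if $a_i<0$, with shares proportional to $|a_i|$. If all $a_i$ vanish, use a neutral group.
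\end{proof}

\begin{lemma}\label{lem:separation}
Let $P,Q$ be experiments, and let $\mathcal P,\mathcal Q$ be nonempty compact convex sets of experiments. Either there is an elementary audience with no $A$-optimal experiment in $\mathcal P$ and no $B$-optimal experiment in $\mathcal Q$, or there are $\gamma\in[0,1]$, $P'\in\mathcal P$, and $Q'\in\mathcal Q$ such that
\begin{equation}\label{eq:dual}
\gamma\int U_A(u,\cdot)\dd(P-P')+(1-\gamma)\int U_B(u,\cdot)\dd(Q-Q')=0\quad\text{for all }u.
\end{equation}
\end{lemma}
\begin{proof}
As $\gamma,P',Q'$ vary, the left side ranges over a set of functions of $u$ that is convex and compact in the topology of pointwise convergence. If this set excludes zero, some continuous linear functional is strictly positive on it. Such a functional is a finite combination of evaluations at points $u^i$. Apply Lemma~\ref{lem:audience} to its coefficients. Taking $\gamma=1$ shows that under $A$ the sender strictly prefers $P$ to every element of $\mathcal P$. Taking $\gamma=0$ gives the corresponding statement under $B$.
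\end{proof}

\subsection{Log-likelihood ratios}
For a finite signed measure $\nu$ on $\Delta$, let $\sigma\nu$ be the measure obtained by updating each belief with $\sigma$. Then
\[
\int U^0(u,\cdot)\dd\nu=\int(u\cdot\mu)^+\dd(\sigma\nu).
\]
These integrals determine $\sigma\nu$. Replacing $u$ by $u-t\one$ and varying $t$ recovers the image of $\sigma\nu$ under each map $\mu\mapsto u\cdot\mu$, and hence its Fourier transform.

Let $\tilde\nu$ be the image of the measure $\mu_n\,\nu(\mathrm d\mu)$, restricted to interior beliefs, under the map $\mu\mapsto y=(\log(\mu_\theta/\mu_n))_{\theta<n}$. Let $\lambda$ be the law in state $n$ of the vector of log-likelihood ratios of $\sigma$ relative to state $n$, restricted to realizations that rule out no state. It is nonzero exactly when the technology is inconclusive. Bayes' rule gives
\begin{equation}\label{eq:convolution}
\widetilde{\sigma\nu}=\lambda*\tilde\nu.
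\end{equation}
These measures belong to the space $\mathcal M$ of signed measures $m$ on $\R^{n-1}$ whose total variation integrates $1,e^{y_1},\dots,e^{y_{n-1}}$. This space is closed under convolution. Write $m^{\at}$ for the atomic part of $m$, and put
\[
\beta(m)=\Bigl(\int e^{y_1}\dd m,\ \dots,\ \int e^{y_{n-1}}\dd m,\ \int\mathrm dm\Bigr).
\]
Thus $\beta(\tilde\nu)$ is the integral of $\mu$ over interior beliefs. We have $(m*m')^{\at}=m^{\at}*m'^{\at}$ and $\beta(m*m')=\beta(m)\circ\beta(m')$. Moreover,
\begin{equation}\label{eq:cancel}
m*m'=0\quad\Longrightarrow\quad m=0\ \text{ or }\ m'=0,
\end{equation}
so nonzero factors can be canceled. To see this, note that $\omega\mapsto\int e^{\omega\cdot y}\dd m$ determines $m$ and is analytic on the connected set where $\operatorname{Re}\omega$ lies in the open simplex $\{\omega_\theta>0,\ \sum_\theta\omega_\theta<1\}$.

\begin{lemma}\label{lem:dense}
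For an inconclusive technology, $\sigma\nu=0$ implies $\nu=0$. Consequently $\int U(u,\cdot)\dd\nu=0$ for all $u$ implies $\nu=0$, and finite linear combinations of the functions $U(u,\cdot)$ are uniformly dense in $C(\Delta)$.
\end{lemma}
\begin{proof}
If $\nu\neq0$, take a maximal set $S$ of states such that $\nu$ is nonzero on the beliefs with support exactly $S$. Updating never enlarges a support, so the part of $\sigma\nu$ on these beliefs comes only from the part of $\nu$ on them. Apply \eqref{eq:convolution} and \eqref{eq:cancel} with $S$ as the state space to see that this part is nonzero. The second claim follows by passing to small stakes, and the third by the Hahn--Banach theorem.
\end{proof}

\section{Proof of Proposition~\ref{prop:anything}}\label{app:anything}
\subsection{The obstruction to attainability}
Call $(m_A,m_B)\in\mathcal M^2$ a \emph{relation} if $\lambda_A*m_A=\lambda_B*m_B$. If some relation has both atomic parts nonzero, fix one, $(m_A^0,m_B^0)$, and denote its atomic parts by $\alpha_A,\alpha_B$. Let $\Gamma_0$ be the countable subgroup of $\R$ generated by the coordinates of their atoms. If there is no such relation, let $\Gamma_0=\{0\}$. Put $\Gamma=\Gamma_0^{n-1}$.

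Call a pair $(P,Q)$ \emph{generic} if each experiment has linearly independent interior posteriors, and any two entries $\mu,\mu'$ in the combined list of their posteriors satisfy
\[
\log(\mu_\theta/\mu_{\theta'})-\log(\mu'_\theta/\mu'_{\theta'})\notin\Gamma_0\qquad\text{for all }\theta\neq\theta'.
\]
In particular, no coset of $\Gamma$ contains two of the atoms of $\tilde P$ and $\tilde Q$.

If $\lambda_B=\lambda_A*\eta$ for a positive point mass $\eta$, then $\eta$ is unique by \eqref{eq:cancel}, and we put $w=\beta(\eta)$. Otherwise put $w=\one$. When the free signals coincide, $w=\one$. Define
\[
D(u,\mu)=\ell_B(u,\mu)-\ell_A(u,w\circ\mu).
\]

\begin{lemma}\label{lem:obstruction}
Suppose $(P,Q)$ is generic and not attainable. Then there is a nonzero signed measure $\nu$, supported on finitely many interior beliefs, such that
\begin{equation}\label{eq:obstruction}
\int\mu\dd\nu=0,\qquad\int D(u,\cdot)\dd\nu=0\quad\text{for all }u.
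\end{equation}
Each positive atom of $\nu$ is a posterior of $Q$, and each negative atom $\mu$ has $w\circ\mu$ proportional to a posterior of $P$. For any $\theta\neq\theta'$, the ratios $\mu_\theta/\mu_{\theta'}$ are distinct across the atoms.
\end{lemma}

\begin{proof}
\emph{Step 1: a relation.} Let
\[
\mathcal P_\varepsilon=\Bigl\{P':\int\dist(\mu,\supp P)\dd P'\geq\varepsilon\Bigr\},
\]
and define $\mathcal Q_\varepsilon$ in the same way. These sets are compact and convex, and they are nonempty for small $\varepsilon$. By linear independence, $P$ is the only experiment supported on $\supp P$. By compactness, the complement of $\mathcal P_\varepsilon$ therefore lies in any given neighborhood of $P$ once $\varepsilon$ is small, and likewise for $Q$. Since the pair is not attainable, Lemma~\ref{lem:separation} gives \eqref{eq:dual} with $P'\neq P$ and $Q'\neq Q$. Lemma~\ref{lem:dense} rules out $\gamma\in\{0,1\}$. The measures $Q-Q'$ and $P'-P$ annihilate linear functions, so with $c=\gamma/(1-\gamma)>0$,
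\begin{equation}\label{eq:identity}
\int\ell_B(u,\cdot)\dd(Q-Q')=c\int\ell_A(u,\cdot)\dd(P'-P)\quad\text{for all }u.
\end{equation}
Passing to small stakes in \eqref{eq:dual} and using \eqref{eq:convolution} shows that
\[
m_A=c(\tilde P'-\tilde P),\qquad m_B=\tilde Q-\tilde Q'
\]
form a relation. Since $Q'\neq Q$, some posterior of $Q$ has less mass under $Q'$. Thus $m_B$ has a positive atom, and similarly $m_A$ has a negative atom. In particular, $\alpha_A$ and $\alpha_B$ are defined. Because $P$ and $Q$ are atomic and interior, and all four experiments have mean $\pi$,
\begin{equation}\label{eq:signs}
\beta(m_A^{\at})\leq0\leq\beta(m_B^{\at}).
\end{equation}
Both $\lambda_A*m_A*m_B^0$ and $\lambda_A*m_B*m_A^0$ equal $\lambda_B*m_B*m_B^0$. Cancel $\lambda_A$ and take atomic parts to get $\alpha_B*m_A^{\at}=\alpha_A*m_B^{\at}$. Since $\alpha_A$ and $\alpha_B$ are carried by $\Gamma$, this identity holds separately on each coset $C$ of $\Gamma$:
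\begin{equation}\label{eq:coset}
\alpha_B*(m_A|_C)=\alpha_A*(m_B|_C).
\end{equation}

\emph{Step 2: one coset at a time.} Consider a coset $C$ in which $m_B$ has a positive atom, and let $e$ be that atom together with its mass. By genericity, $m_B\leq0$ on the rest of $C$ and $m_A\geq0$ on all of $C$. Hence
\[
m_B|_C=e*(\delta_0-\rho),\qquad m_A|_C=e*\eta,
\]
where $\rho,\eta\geq0$ are carried by $\Gamma$ and $\rho(\{0\})=0$. By \eqref{eq:coset},
\begin{equation}\label{eq:first}
\alpha_B*\eta=\alpha_A*(\delta_0-\rho),
\end{equation}
and $\eta\neq0$ by \eqref{eq:cancel}.

We claim that $\beta(\rho)\leq\one$. For two such cosets, \eqref{eq:first} and cancellation give $\eta_1*(\delta_0-\rho_2)=\eta_2*(\delta_0-\rho_1)$. All coordinates of $\beta(\eta_1)$ and $\beta(\eta_2)$ are strictly positive. So, for each $\theta$, the number $1-\beta_\theta(\rho)$ has the same sign in all such cosets. On every other coset $m_B\leq0$. A negative sign would therefore give $\beta_\theta(m_B^{\at})<0$, contrary to \eqref{eq:signs}.

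Put $\|m\|_*=\int e^{(y_1+\dots+y_{n-1})/n}\dd|m|$. The measures for which this is finite form a Banach algebra containing $\mathcal M$. H\"older's inequality gives
\[
\|\rho\|_*\leq\prod_\theta\beta_\theta(\rho)^{1/n}\leq1.
\]
Equality throughout would force $y=0$ almost everywhere under $\rho$, which is excluded. Thus $\|\rho\|_*<1$.

Apply the same argument to $(-m_A,-m_B)$, with the roles of $A$ and $B$ exchanged, on a coset in which $m_A$ has a negative atom. It yields $\rho',\eta'\geq0$ with $\|\rho'\|_*<1$ and
\begin{equation}\label{eq:second}
\alpha_A*\eta'=\alpha_B*(\delta_0-\rho').
\end{equation}

\emph{Step 3: the signals are translates.} Convolving \eqref{eq:first} with \eqref{eq:second} and canceling gives $\eta*\eta'=(\delta_0-\rho)*(\delta_0-\rho')$. Inverting the right side by geometric series,
\[
\eta*\eta'*\Bigl(\sum_{j\geq0}\rho^{*j}\Bigr)*\Bigl(\sum_{j\geq0}\rho'^{*j}\Bigr)=\delta_0.
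\]
A convolution of nonzero nonnegative measures is a point mass only if each factor is one. Hence $\rho=0$, and $\eta$ is a point mass located in $\Gamma$. Now \eqref{eq:first} reads $\alpha_A=\alpha_B*\eta$, so $m_A^{\at}=\eta*m_B^{\at}$.

Applying $\beta$ and using \eqref{eq:signs} shows that both vectors in \eqref{eq:signs} vanish. The interior atomic parts of $P'$ and $Q'$ then have total mass one. Thus $m_A$ and $m_B$ are atomic, and $m_A=\eta*m_B$. Canceling $m_B$ in the relation gives $\lambda_B=\lambda_A*\eta$, so $\beta(\eta)=w$.

Put $\nu=Q-Q'$. For any continuous function $g$ on $\Delta$, extended homogeneously, we have $\int g\dd\nu=\int g(e^y,1)\dd m_B$. The equation $m_A=\eta*m_B$ therefore gives
\[
\int g(w\circ\mu)\dd\nu=c\int g\dd(P'-P).
\]
With \eqref{eq:identity}, this proves \eqref{eq:obstruction}. The positive part of $m_B$ is carried by the atoms of $\tilde Q$. The negative part of $\eta*m_B=m_A$ is carried by the atoms of $\tilde P$. This gives the stated support of $\nu$. The ratios are distinct by genericity, since $\eta$ is located in $\Gamma$.
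\end{proof}

\subsection{Linear independence}
The next lemma is a statement about translates of a function. Its proof follows the Fourier method for difference equations, as in \citet{ER1979}.

\begin{lemma}\label{lem:independent}
Let $d:\R^n\to\R$ be Lipschitz, not identically zero, and zero on the coordinate axes. Let $\mu^1,\dots,\mu^J$ be interior beliefs whose ratios $\mu^j_\theta/\mu^j_{\theta'}$ are distinct across $j$ for all $\theta\neq\theta'$. Then the functions $u\mapsto d(u\circ\mu^j)$ are linearly independent.
\end{lemma}
\begin{proof}
Choose $x$ with $d(x)\neq0$ and with support $S$ of smallest size. Then $|S|\geq2$. Fix $\theta_0\in S$. For $y\in\R^{S\setminus\{\theta_0\}}$ and $z\in\R$, let $x(y,z)$ have coordinates $x_\theta e^{y_\theta+z}$ on $S$, with $y_{\theta_0}=0$, and zero elsewhere. Put $\psi(y,z)=e^{-z}d(x(y,z))$. By minimality, $d$ vanishes if any nonzero coordinate of $x(y,z)$ is replaced by zero. The Lipschitz property gives
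\[
|\psi(y,z)|\leq C\min\{1,\min_\theta e^{y_\theta}\}.
\]
Hence $\Psi(\omega,z)=\int e^{-\omega\cdot y}\psi(y,z)\dd y$ is analytic in $\omega$ when $\operatorname{Re}\omega$ lies in the open simplex. It is bounded in $z$, locally uniformly in $\omega$.

A linear dependence, evaluated at $u=x(y,z)$, takes the form $\sum_ja_j\psi(y+p_j,z+z_j)=0$. Here the $a_j$ are not all zero, $z_j=\log\mu^j_{\theta_0}$, and the vectors $p_j=(\log(\mu^j_\theta/\mu^j_{\theta_0}))_\theta$ are distinct. Let $\widehat\Psi(\omega,\cdot)$ be the Fourier transform in $z$, a tempered distribution. Then
\[
\Bigl(\sum_ja_je^{\omega\cdot p_j+i\zeta z_j}\Bigr)\widehat\Psi(\omega,\zeta)=0.
\]
Fix $\zeta_0$. Distinct exponentials are linearly independent, so the factor in parentheses is nonzero for all real $\omega$ in some open set and all $\zeta$ in an interval $I$ around $\zeta_0$. For these $\omega$, the pairing of $\widehat\Psi(\omega,\cdot)$ with any test function supported in $I$ vanishes. The pairing is analytic in $\omega$, so it vanishes for all $\omega$. As $\zeta_0$ was arbitrary, $\Psi=0$ and hence $\psi=0$. This contradicts $d(x)\neq0$.
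\end{proof}

\subsection{Completing the proof}
The set of attainable pairs is closed. Generic pairs are dense among pairs with at most $n$ posteriors each. Indeed, an $n\times n$ matrix of signal probabilities can be perturbed to be positive and invertible. Its $n$ posteriors can then be moved independently while keeping $\pi$ in their convex hull, and genericity excludes only a null set of positions. The same is true if $Q=\delta_\pi$ is held fixed and only $P$ is moved.

\emph{Part (i).} Suppose $(\Pi^*,\delta_\pi)$ is not attainable. Then there are generic pairs $(P,\delta_\pi)$ that are not attainable and in which the posteriors of $P$ are arbitrarily close to the vertices. The measure $\nu$ of Lemma~\ref{lem:obstruction} has total mass zero, and its only positive atom is $\pi$. So $D(u,\pi)$ is an average of $D(u,\cdot)$ over the negative atoms, which are arbitrarily close to the vertices. As $D(u,\cdot)$ is continuous and vanishes at the vertices, $D(u,\pi)=0$ for all $u$.

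\emph{Part (ii).} It suffices to show that the measure $\nu$ of Lemma~\ref{lem:obstruction} cannot exist.

In case (a), pass to small stakes in \eqref{eq:obstruction}. The resulting integrand $\ell_B^0(u,\mu)-\ell^0_A(u,w\circ\mu)$ has the form $d(u\circ\mu)$, where $d$ is Lipschitz, vanishes on the axes, and is nonzero by hypothesis. This contradicts Lemma~\ref{lem:independent}.

In case (c), $w=\one$. With fixed prices, \eqref{eq:value} shows that $D(u,\mu)=d(u\circ\mu)$ for a function $d$ with the same three properties, and Lemma~\ref{lem:independent} applies again.

In case (b), let $\xi\neq1$ be the cost factor. Then $\ell_B(u,\mu)=\xi\ell_A(u/\xi,\mu)$, the free signals coincide, and $w=\one$. By \eqref{eq:obstruction}, the function $g(u)=\int\ell_A(u,\cdot)\dd\nu$ satisfies $g(u)=g(\xi^ju)/\xi^j$ for every integer $j$. Letting $\xi^j\to\infty$ gives $g=0$ by dominated convergence. Since $\int\mu\dd\nu=0$, Lemma~\ref{lem:dense} gives $\nu=0$, a contradiction.

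\emph{Part (iii).} Fix a neutral group. By \eqref{eq:positive}, $\ell_B(u,\pi)$ is bounded away from zero on a share of at least $1-\varepsilon/2$ of it. The loss functions of its members are equicontinuous in $\mu$. Their expected losses are therefore uniformly close to zero at experiments near $\Pi^*$, and uniformly close to $\ell_B(u,\pi)$ under $B$ at experiments near $\delta_\pi$. Take an audience whose optimal experiments lie in sufficiently small neighborhoods, and mix in the neutral group with a share sufficiently close to one. \qed

\section{Proof of Proposition~\ref{prop:safe}}\label{app:safe}
Clearly (ii) implies (i).

\subsection{Conclusive evidence is safe}
Assume (iii). If $w=0$, or if $n=2$ and some $w_\theta=0$, then $\ell_B=0$ and (ii) holds. If $w$ is a positive constant, \eqref{eq:transfer} shows that the optimal experiments are unchanged and that every loss is multiplied by that constant.

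It remains to consider $n=2$ and $w\in(0,1]^2$. Identify beliefs with numbers, and write $\Pi[a,b]$ for the law on $\{a,b\}$ with the relevant mean. The $A$-optimal experiments at a prior are the feasible laws on the contact set of a supporting line of $\cav s_A$. One of them therefore has the form $\Pi[a,b]$, where $[a,b]$ contains the support of every other. It is a mean-preserving spread of all the others. Let $[a,b]$ and $[a',b']$ be these intervals at $\pi$ and $\pi^w$.

Neither $a'$ nor $b'$ lies in $(a,b)$. Otherwise, splitting that posterior into $a$ and $b$ would not lower the sender's payoff, because $s_A$ lies weakly below its chord over $[a,b]$. This would produce an optimum at $\pi^w$ with a posterior outside $[a',b']$.

The signal that induces $\Pi[a',b']$ at $\pi^w$ is $B$-optimal at $\pi$. It gives type $u$ the loss $\int\ell_A(u,\cdot)\dd\Xi$, where
\[
\Xi=|w\circ\pi|\,\Pi[a',b']+\sum_\theta(1-w_\theta)\pi_\theta\,\delta_{e_\theta}
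\]
and $e_\theta$ is the belief concentrated on $\theta$. This law has mean $\pi$ and puts no mass in $(a,b)$, so it is a mean-preserving spread of $\Pi[a,b]$. Concavity of $\ell_A(u,\cdot)$ proves (ii).

\subsection{Nothing else is safe}
Assume (i). If $\ell_B=0$, then (iii) holds with $w=0$. Suppose otherwise.

\emph{Step 1: $B$ is inconclusive.} Choose an interior $\pi$ and a type $v$ with $\ell_B(v,\pi)>0$. The neutral group for $v$ has $L_B(\pi)>0$. Choose $P$ with linearly independent interior posteriors and $\int L_A\dd P<L_B(\pi)/2$. Apply Lemma~\ref{lem:separation} with $Q=\delta_\pi$, the set $\mathcal P_\varepsilon$ from Appendix~\ref{app:anything}, and
\[
\mathcal Q=\Bigl\{Q':\int L_B\dd Q'\leq L_B(\pi)/2\Bigr\}.
\]
For small $\varepsilon$, the first alternative contradicts (i) once the neutral group is mixed in. So \eqref{eq:dual} holds. If $\lambda_B=0$, passing to small stakes gives $\gamma\lambda_A*(\tilde P-\tilde P')=0$, and hence $\gamma=0$. But then $\int L_B\dd Q'=L_B(\pi)$, contrary to $Q'\in\mathcal Q$.

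Proposition~\ref{prop:anything}(i) and (iii) now show that \eqref{eq:evidence} holds for some $w\in(0,\infty)^n$ at all interior beliefs, and by continuity at all beliefs. By Lemmas~\ref{lem:audience} and~\ref{lem:dense}, we can make $s_A$ approximate any continuous function, up to scale and a linear term. By \eqref{eq:transfer}, the problem under $B$ is then the same problem at the prior $\pi^w$.

\emph{Step 2: $w\leq\one$.} Approximate $-\|\mu\|^2$, so that optimal experiments at both priors are close to pooling. Mix in a neutral group whose $v$ has distinct coordinates. In the limit, (i) gives $L_A(w\circ\pi)\leq L_A(\pi)$. This holds for every interior $\pi$, and hence on all of $\R^n_+$.

For $\theta\neq\theta'$, put $g(x)=L_A(e_{\theta'}+xe_\theta)$. This function is concave, and it is positive for $x>0$ by \eqref{eq:positive}. It is $O(x)$ because a receiver can take the action that is correct in state $\theta'$. So $0<g'(0)<\infty$. The inequality reads $w_{\theta'}g(xw_\theta/w_{\theta'})\leq g(x)$. Dividing by $x$ and letting $x\downarrow0$ gives $w_\theta\leq1$.

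\emph{Step 3: $w$ is constant if $n\geq3$.} Suppose $w_\theta\neq w_{\theta'}$, and let $S=\{\theta,\theta'\}$. Let $\mu^1$ and $\mu^2$ be $\pi$ conditioned on $S$ and on its complement. The belief $\pi^w$ is not on the segment between them, since it has a different ratio of coordinates $\theta$ and $\theta'$ from $\pi$. Choose an affine function $\phi$ that is positive at $\mu^1,\mu^2$ and negative at $\pi^w$, and put
\[
f(\mu)=\min\{0,\phi(\mu)\}-\dist(\mu,\{\mu^1,\mu^2,\pi^w\}).
\]
Then $f\leq0$ with equality only at $\mu^1,\mu^2$, and $f\leq\phi$ with equality only at $\pi^w$. For the payoff $f$, the unique optimum at $\pi$ reveals whether the state is in $S$, and the unique optimum at $\pi^w$ is pooling.

Approximate $f$, and mix in the neutral group whose $v$ is the indicator of $S$. Its loss is zero at $\mu^1$ and $\mu^2$. Average loss is therefore close to zero under $A$, and close to $L_A(w\circ\pi)>0$ under $B$. This contradicts (i). \qed

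\section{Proofs of Propositions~\ref{prop:single}--\ref{prop:costly}}
\subsection{A single receiver}
Suppose $\sigma_B$ has the stated form. In any finite game, the sender's interim payoffs are upper semicontinuous and satisfy \eqref{eq:transfer}. The receiver's losses are concave, vanish at the vertices, and satisfy \eqref{eq:evidence}. The sufficiency argument in Appendix~\ref{app:safe} uses nothing else.

Conversely, regard the two signals as technologies. If \eqref{eq:evidence} holds with an admissible $w$, then $\sigma_B$ and the stated signal have the same $U^0$. They induce the same posterior law and are Blackwell equivalent.

If not, Proposition~\ref{prop:safe} gives a prior and an elementary audience for which average loss is strictly higher under $B$ at all optimal experiments. The sets of optima are compact, so the gap is bounded away from zero. Replace each group by $N$ equally spaced thresholds. Acceptance is monotone in $t$ under any tie-breaking, and loss is Lipschitz in $t$. The sender's payoffs and the average losses therefore converge uniformly as $N\to\infty$, and the gap persists for large $N$. Now let one receiver make all these binary decisions, with payoff equal to the weighted sum of their payoffs. Let the sender's payoff be the weighted share of acceptances. This is a finite persuasion game in which she is strictly worse off with $\sigma_B$. \qed

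\subsection{The sender}
If $\tau$ exists, \eqref{eq:s} gives $s_B(\mu)=\E[s_A(\mu')]\leq\cav s_A(\mu)$. Hence $\cav s_B\leq\cav s_A$.

Conversely, fix $\pi$. The functions $u\mapsto\int U_A(u,\cdot)\dd\Pi$ form a compact convex set under pointwise convergence. If $U_B(\cdot,\pi)$ is outside it, separation and Lemma~\ref{lem:audience} give an audience with $s_B(\pi)>\cav s_A(\pi)$, and the sender strictly gains. So $U_B(\cdot,\pi)$ is generated by some signal $\tau_\pi$ at $\pi$.

Passing to small stakes shows that $\tau_\pi$ together with $\sigma_A$ is Blackwell equivalent to $\sigma_B$. This is true for every $\pi$. Evaluate two such signals at a common prior. Their posterior laws have the same image under $\sigma_A$, so they coincide by Lemma~\ref{lem:dense}. A single $\tau$ therefore works at all interior beliefs, and by continuity at all beliefs. If $\sigma_B=\sigma_A$, the same cancellation makes $\tau$ uninformative, so $U_B=U_A$. \qed

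\subsection{Costly public information}
If Proposition~\ref{prop:safe}(i) fails, the strict loss survives for small $\kappa>0$. Otherwise \eqref{eq:evidence} holds with $w\in(0,1]^n$ and $w\neq\one$.

Put $h(\mu)=1-\|\mu\|^2$. Up to a constant, the sender maximizes $\int(s+\kappa h)\dd\Pi$. The homogeneous extension of $h$ has partial derivatives $\|\mu-e_\theta\|^2>0$ in the interior, so $h(w\circ\pi)<h(\pi)$. Choose $\gamma>1$ with $\gamma h(w\circ\pi)<h(\pi)$.

Choose an audience for which $s_A$ equals $a$ times a close approximation of $-\gamma h$, plus a linear term, and set $\kappa=a>0$. Let most of it be a neutral group whose $v$ has distinct coordinates. Under $A$ the limiting objective is $(1-\gamma)h$, with unique optimum $\Pi^*$. Under $B$ it is $h(\mu)-\gamma h(w\circ\mu)$, for which pooling is strictly better than $\Pi^*$. The compact set of its optima excludes $\Pi^*$, so by \eqref{eq:positive} the expected loss $\int L_B\dd\Pi$ is bounded away from zero on that set. Average loss is thus close to zero under $A$ and bounded away from zero under $B$. \qed

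\section{Proof of Proposition~\ref{prop:linear}}
Fix a cost distribution $G$ with $G(c)/c\to g$, and write $z=\mu(1-\mu)$. Type $t$ has
\[
\ell(t,\mu)=\int_0^{\min\{(1-t)\mu,\,t(1-\mu)\}}[1-G(c)]\dd c,\qquad U(t,\mu)=(1-t)\mu-\ell(t,\mu).
\]
For $c<z$, the set of thresholds for which the upper limit exceeds $c$ has length $1-c/z$. Therefore
\[
\int_0^1\ell(t,\mu)\dd t=zJ(z),\qquad J(z)=\int_0^1(1-x)[1-G(zx)]\dd x.
\]
The function $J$ is positive and nonincreasing.

Fix $k>0$. For $b$ close to one, define $\gamma>0$ by $\gamma/(1+\gamma b)=k(1-b)^2$. Integrating \eqref{eq:s} by parts shows that $s(\mu)$ is proportional to
\[
\mu-(1+\gamma b)U(b,\mu)+\gamma\int_0^bU(t,\mu)\dd t.
\]
Dropping linear terms, the sender minimizes the expectation of
\[
h_b(\mu)=\frac{U(b,\mu)}{(1-b)^2}+k\int_0^b\ell(t,\mu)\dd t.
\]
Now $U(b,\mu)\geq\int_0^{(1-b)\mu}G(c)\dd c$, with equality for $\mu\leq b$. As $b\uparrow1$, it follows that $h_b\geq h-o(1)$ uniformly on $[0,1]$ and $h_b=h+o(1)$ uniformly on $[0,b]$, where
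\[
h(\mu)=\frac g2\mu^2+kzJ(z)=\frac g2\mu+z\Bigl[kJ(z)-\frac g2\Bigr].
\]
Any experiment can be approximated by one supported in $[0,b]$, by contracting its posteriors toward $\pi$. Hence every limit of optimal experiments minimizes $\int h\dd\Pi$.

Put $k^*=g/[2J(1/4)]$. If $k>k^*$, the bracket is positive at every interior belief, and $\Pi^*$ is the unique minimizer. If $k<k^*$, the bracket is negative at $\mu=1/2$. An experiment on $\{0,1/2,1\}$ with positive mass on $1/2$ then improves on $\Pi^*$.

We have $g_A\leq g_B$ and $g_B>0$. By right continuity, $G_B>G_A$ on a subinterval of $[0,1/4]$, so $J_B(1/4)<J_A(1/4)$. Thus $k_A^*<k_B^*$. Choose $k$ strictly between them and let $b\uparrow1$.

Under $A$, optimal experiments converge to $\Pi^*$, and expected losses tend to zero uniformly in $t$. Under $B$, they approach a compact set that excludes $\Pi^*$. Since $\ell_B(t,\mu)>0$ for interior $t$ and $\mu$, expected losses under $B$ are bounded away from zero uniformly for $t$ in any compact subset of $(0,1)$. The threshold distribution converges to the uniform distribution, so both claims hold for $b$ sufficiently close to one. \qed

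\end{document}
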